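\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title{\textbf{Sharp Calder\'on--Zygmund estimates for random elliptic systems on Lipschitz domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider elliptic systems with stationary random coefficients on a bounded Lipschitz domain, with Dirichlet or Neumann conditions. For every $1<q<\infty$ and $\omega\in A_q$, the quenched and annealed Calder\'on--Zygmund estimates in $L^q(\omega)$ hold uniformly in $\e$ if and only if the homogenized operator satisfies the corresponding deterministic estimate. The order of the stochastic moment is arbitrary, and no symmetry is assumed. Local averages can be dropped when the frozen coefficients satisfy the same estimate. This confirms a conjecture of Wang and Xu. We also show that the known range $|\frac1q-\frac12|\le\frac1{2d}$ for symmetric systems is optimal in every dimension $d\ge4$.

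\smallskip\noindent\textbf{Key words:} stochastic homogenization; Calder\'on--Zygmund estimates; Lipschitz domains; elliptic systems; sharp exponents.
\end{abstract}

\section{Introduction}

\subsection{Motivation and basic ideas}

Annealed Calder\'on--Zygmund estimates, in which a stochastic moment is taken before the spatial norm, have become a basic tool of quantitative homogenization \cite{DO,JO}. On a Lipschitz domain the spatial exponent has to be restricted, even for the Laplacian \cite{JK}. This paper determines the exact restriction and shows that the stochastic exponent is subject to none.

Let $d\ge2$ and $m\ge1$. We use scalar notation for systems of $m$ equations. The coefficient $a(x)$ is a linear map of $\R^{m\times d}$ with
\begin{equation}\label{ell}
\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\lambda^{-1}|\xi|.
\end{equation}
As in \cite{WX1,WX2}, the ensemble $\langle\cdot\rangle$ is stationary and satisfies, for all random variables $F$, some $\alpha\in(0,1)$ and all $s<\infty$,
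\begin{equation}\label{sg}
\big\langle(F-\langle F\rangle)^2\big\rangle\le\lambda_1\Big\langle\int_{\R^d}\Big(\fint_{B(x,1)}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2dx\Big\rangle,
\qquad \big\langle\|a\|^s_{C^{0,\alpha}(B_1)}\big\rangle<\infty .
\end{equation}
We write $a^\e=a(\cdot/\e)$ for $0<\e\le1$. The homogenized matrix is $\bar a$; after decreasing $\lambda$, it also satisfies \eqref{ell}.

Let $\Omega$ be a bounded Lipschitz domain, normalized to have diameter one. Put $V=H^1_0(\Omega)$ for the Dirichlet problem and $V=H^1(\Omega)$ for the Neumann problem. For a coefficient field $b$ and $f\in L^2(\Omega)$, define $T_bf=\nabla u$ by
\[
u\in V,\qquad \int_\Omega(b\nabla u+f)\cdot\nabla\psi=0\quad\text{for all }\psi\in V,
\]
and set $T_\e=T_{a^\e}$. For a Muckenhoupt weight $\omega\in A_q$ we use the norm
\[
\|g\|_{p,q,\omega}=\Big(\int_\Omega\langle|g|^p\rangle^{q/p}\,\omega\Big)^{1/q}.
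\]

Wang and Xu \cite{WX1} estimated local averages of $T_\e f$ in this norm. On Lipschitz domains they assumed that $a=a^*$, that $\omega=1$, and that \emph{both} $p$ and $q$ lie in the interval $|\frac1s-\frac12|\le\frac1{2d}+\theta_0$, or in a larger bounded interval if $m=1$. In \cite{WX2} they obtained all exponents and weights on $C^1$ domains, without local averages. In \cite[Remark 1.9]{WX2} they conjectured that all $p\in(1,\infty)$ remain available on Lipschitz domains.

The difficulty is the following. Each realization of a solution satisfies a reverse H\"older inequality in $L^q$ at the boundary, but Minkowski's inequality lets one average it only when $p\le q$. For larger $p$ one must exclude that different realizations concentrate their gradients at different places. We do this by constructing a single \emph{deterministic} function that dominates the gradients of all normalized local solutions, for all realizations. As a result, $T_\e$ differs from its whole-space counterpart by a maximal function and a deterministic positive operator, and neither is affected by $p$.

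\subsection{Main results and relation to previous works}

Functions on $\Omega$ are extended by zero. Given a field $\chi_*\ge1$, put $r(x)=\e\chi_*(x/\e)$, $B_*(x)=B(x,r(x))$ and
\[
[g]_*(x)=\Big(\fint_{B_*(x)}|g|^2\Big)^{1/2},\qquad [g]_\e(x)=\Big(\fint_{B(x,\e)}|g|^2\Big)^{1/2}.
\]
A constant matrix $A$ satisfying \eqref{ell} is called \emph{$(q,\omega)$-admissible}, with constant $N$, if
\[
\|T_Af\|_{L^q_\omega(\Omega)}\le N\|f\|_{L^q_\omega(\Omega)}\qquad\text{for all }f\in L^2(\Omega)\cap L^q_\omega(\Omega).
\]
Below, $f$ is any random field that lies in $L^2(\Omega)$ almost surely.

\begin{theorem}[Calder\'on--Zygmund estimates]\label{T1}
There is a stationary, $\frac1{100}$-Lipschitz field $\chi_*\ge1$, depending only on the ensemble and having finite moments of all orders, with the following property. For every bounded Lipschitz domain, either boundary condition, every $1<q<\infty$ and every $\omega\in A_q$, the statements below are equivalent. The constants are deterministic and independent of $\e$ and $f$.
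\begin{itemize}
\item[(i)] $\bar a$ is $(q,\omega)$-admissible.
\item[(ii)] Almost surely, $\|[T_\e f]_*\|_{L^q_\omega(\Omega)}\lesssim\|[f]_*\|_{L^q_\omega(\Omega)}$.
\item[(iii)] For every $1<p<\infty$, $\ \|[T_\e f]_*\|_{p,q,\omega}\lesssim\|[f]_*\|_{p,q,\omega}$.
\item[(iv)] For all $1\le p<\bar p\le\infty$, $\ \|[T_\e f]_\e\|_{p,q,\omega}\lesssim\|[f]_\e\|_{\bar p,q,\omega}$.
\end{itemize}
Moreover, (i) follows from (iii) for a single $p$, or from (iv) for a single pair $(p,\bar p)$.
\end{theorem}

In \cite{WX1} the averages are taken over $B\cap\Omega$. Up to constants, this multiplies $[g]_*$ by a random factor independent of $x$, which can be absorbed into $f$. The two formulations are therefore equivalent.

Below the scale $\e$ the singularities are governed by the frozen coefficients. These enter the estimate without averages.

\begin{theorem}[estimates without averages]\label{T2}
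Suppose that $\bar a$, and almost surely all values $a(x)$, are $(q,\omega)$-admissible with a common constant $N$. Let $\C=\chi_*(\cdot/\e)^{d(1+1/\alpha)}$. Then, uniformly in $\e$,
\begin{align}
\|\C^{-1}T_\e f\|_{p,q,\omega}&\lesssim\|\C f\|_{p,q,\omega}&&\text{for }1<p<\infty,\label{pw1}\\
\|T_\e f\|_{p,q,\omega}&\lesssim\|f\|_{\bar p,q,\omega}&&\text{for }1\le p<\bar p\le\infty.\label{pw2}
\end{align}
\end{theorem}

\begin{corollary}\label{C}
There is $\theta_0=\theta_0(d,m,\lambda,\Omega)>0$ such that (ii)--(iv), \eqref{pw1} and \eqref{pw2} hold, for all the stated $p$ and $\bar p$, in each of the following cases.
\begin{itemize}
\item[(a)] Either boundary condition, $a=a^*$, $\omega=1$ and $|\frac1q-\frac12|<\frac1{2d}+\theta_0$.
\item[(b)] Dirichlet condition, $m=1$, $\omega=1$, and $\frac32-\theta_0<q<3+\theta_0$ if $d\ge3$, or $\frac43-\theta_0<q<4+\theta_0$ if $d=2$.
\item[(c)] Dirichlet condition, $m=1$ or $a=a^*$, $q=2$, and $\omega=\operatorname{dist}(\cdot,\partial\Omega)^s$ with $|s|<1$.
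\end{itemize}
\end{corollary}

This proves the conjecture of \cite{WX2} for the Calder\'on--Zygmund estimates on bounded domains. We do not treat the resolvent estimates or the unbounded domains also considered there. For constant coefficients $\C$ is constant, so \eqref{pw1} gives the $L^q(\Omega;L^p)$ bound for $T_{\bar a}$ left open in \cite[Subsection 1.1]{WX1}.

The range in (a) was known to be optimal for $d=2,3$ \cite{JK,GSS}. We show that it is optimal in all dimensions, and that symmetry is needed for it.

\begin{theorem}[optimality]\label{T3}
Consider the Dirichlet problem with $\omega=1$.
\begin{itemize}
\item[(a)] Let $d\ge4$, $k=\lceil d/2\rceil$ and $m=\binom{d+k-2}{k-1}$. If $|\frac1q-\frac12|>\frac1{2d}$, there are a bounded Lipschitz domain and a constant symmetric positive definite matrix that is not $(q,1)$-admissible on it.
\item[(b)] Let $d\ge2$, $m=2$ and $q\ne2$. There is a constant matrix satisfying \eqref{ell} for some $\lambda>0$ that is not $(q,1)$-admissible on a cube.
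\end{itemize}
\end{theorem}

Thus the exponents valid for all symmetric systems on all Lipschitz domains are exactly $\frac{2d}{d+1}\le q\le\frac{2d}{d-1}$. The same example shows that Shen's exponent $\frac{2(d-1)}{d-3}$ for the $L^p$ Dirichlet problem \cite{S06} is optimal for second-order systems (Remark \ref{Lp}). Finding this range is listed as an open problem in \cite{MMS}. We make no optimality claim for the Neumann problem or for smaller $m$.

The closest predecessor of Theorem \ref{T1} is due to Shen \cite{S20}. He transferred an individual weighted estimate from constant to periodic coefficients when $q=2$ and $\omega\in A_1$, and Lemma \ref{RH} extends the necessity part of his criterion. Recent boundary results for random operators concern $C^{1,1}$ domains and convex polytopes \cite{BFJR}, or parabolic systems on $C^1$ domains \cite{GX}.

Comparison with the homogenized equation at every scale goes back to \cite{AL,AS}, and we use the interior theory of \cite{GNO}. Low-rank approximation of local solutions by repeated use of Caccioppoli's inequality appears in \cite{BH,BGO}. Theorem \ref{T3}(a) starts from the sharp singularities of \emph{higher-order} equations outside a ray, found by Kozlov and Maz'ya \cite{KM}; see also \cite{MNP}. Our contribution there is the passage to second-order systems. Part (b) is an elementary corner computation, for which we claim no novelty.

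\subsection{Organization of the paper}

Section 2 collects local facts and whole-space estimates. Section 3 constructs the majorant and proves Theorems \ref{T1} and \ref{T2}. Section 4 proves Theorem \ref{T3}. The appendix contains the real-variable theorems that we quote and a lemma on powers of compact operators.

\subsection{Notations}

\begin{enumerate}
\item Constants in $\lesssim$ and $\sim$ may depend on $d,m,\lambda,\alpha,\Omega,N$, the exponents and the Muckenhoupt constants. In (iv) and \eqref{pw2} they also depend on moments of $\chi_*$. They never depend on $\e$ or on the realization.
\item We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $B_t=B(0,t)$. A \emph{boundary ball} is a ball centered on $\partial\Omega$.
\item We put $[g]_{s,B}=(\fint_B|g|^s)^{1/s}$ and $[g]_{s,B,\omega}=(\omega(B)^{-1}\int_B|g|^s\omega)^{1/s}$. The dual weight is $\omega'=\omega^{1-q'}$, and $\M$ is the uncentered maximal operator.
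\item $T^0_\e$ is the analogue of $T_\e$ on $\R^d$. The adjoint of $T_b$ is $T_{b^*}$. Hence $A$ is $(q,\omega)$-admissible if and only if $A^*$ is $(q',\omega')$-admissible.
\end{enumerate}

\section{Preliminaries}

Let $\Phi$ collect the correctors $\phi_i$ and the flux correctors $\sigma_i$ of both $a$ and $a^*$. Thus $\nabla\Phi$ is stationary, $\sigma_i$ is skew-symmetric, and $\nabla\cdot\sigma_i=a(e_i+\nabla\phi_i)-\bar ae_i$. By \cite[Proposition 4.1]{JO}, recalled in \cite[Lemma 2.1]{WX1},
\begin{equation}\label{corr}
\langle|\Phi(x)-\Phi(0)|^s\rangle^{1/s}\lesssim_s\ln^{1/2}(2+|x|)\qquad\text{for all }s<\infty.
\end{equation}

\begin{lemma}[minimal radius]\label{chi}
There is a stationary, $\frac1{100}$-Lipschitz field $\chi_*\ge1$, with finite moments of all orders, such that for all $x$ and all $R\ge1$,
\begin{equation}\label{chi1}
\|a\|_{C^{0,\alpha}(B(x,1))}\le\chi_*(x),\qquad \inf_c\,[\Phi-c]^2_{2,B(x,R)}\le\chi_*(x)R .
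\end{equation}
If $\nabla\cdot a^\e\nabla v=0$ in $B(x,t)$, then
\begin{equation}\label{mv}
[\nabla v]_*(x)\lesssim[\nabla v]_{2,B(x,t)}\ \text{ if }t\ge r(x),\qquad
|\nabla v(x)|\lesssim\C(x)^{1/2}[\nabla v]_{2,B(x,t)} .
\end{equation}
The same holds for $a^*$.
\end{lemma}

\begin{proof}
Define
\[
Y(x)=1+\|a\|_{C^{0,\alpha}(B(x,1))}+\sup_{R\ge1}R^{-1}\inf_c[\Phi-c]^2_{2,B(x,R)}
\]
and $\chi_*(x)=\sup_y\big(Y(y)-|x-y|/100\big)$. Bound the supremum over $R$ by a dyadic sum. Then \eqref{sg} and \eqref{corr} show that $Z=\sup_{[0,1]^d}Y$ has all moments. Since
\[
\mathbb P\big(\chi_*(0)>s+\sqrt d\big)\le\sum_{z\in\mathbb Z^d}\mathbb P\big(Z>s+|z|/100\big),
\]
so does $\chi_*(0)$.

By \cite[Theorem 1]{GNO} there is $C=C(d,m,\lambda)$ with the following property. If $\inf_c[\Phi-c]^2_{2,B_R}\le R^2/C$ for all $R\ge r_*$, then $a$-harmonic functions in $B_t$ satisfy $[\nabla v]_{2,B_s}\lesssim[\nabla v]_{2,B_t}$ for $r_*\le s\le t$. We may take $r_*=C\chi_*$, which gives the first estimate in \eqref{mv}. For the second, add the Schauder estimate on the ball of radius $\min\{t,\e\chi_*(x/\e)^{-1/\alpha}\}$ and compare volumes.
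\end{proof}

\begin{lemma}[geometry of averages]\label{geo}
Let $\Omega'=\R^d$, or let $\Omega'=\Omega$ and assume $r\le1$ on $\Omega$. If $g$ and $h$ vanish outside $\Omega'$, then
\begin{gather}
\int|g|\sim\int_{\Omega'}[g]_{1,B_*(x)}\,dx,\qquad \int|g||h|\lesssim\int_{\Omega'}[g]_*[h]_*,\label{g1}\\
[g]_{2,B(x,16r(x))}\lesssim\fint_{B(x,17r(x))}1_{\Omega'}[g]_*\qquad\text{for }x\in\R^d.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
The set $\{x:y\in B_*(x)\}$ lies between $B(y,r(y)/2)$ and $B(y,2r(y))$, and $r\sim r(y)$ on it. Fubini's theorem and the Cauchy--Schwarz inequality give \eqref{g1}.

For \eqref{g2}, cover $\Omega'\cap B(x,16r(x))$ by boundedly many balls $B'$ of radius $r(x)/4$ centered in this set. For $y\in B'$ we have $B'\subset B_*(y)$, so $[g]_{2,B'}\lesssim[g]_*(y)$. Average over $y\in B'\cap\Omega'$, a set of measure comparable to $|B'|$.
\end{proof}

We call $v$ a \emph{$b$-solution in $B$} if $\zeta v\in V$ for all $\zeta\in C_c^\infty(B)$, and $\int b\nabla v\cdot\nabla\psi=0$ for all $\psi\in V$ vanishing outside a compact subset of $B$. If $v$ is a $b$-solution in $2B$ and $B$ has radius $t\le1$, the inequalities of Caccioppoli and Meyers read
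\begin{equation}\label{cm}
[\nabla v]_{2,B}\lesssim t^{-1}[v]_{2,2B},\qquad [\nabla v]_{2+\eta,B}\lesssim[\nabla v]_{1,2B},
\end{equation}
for some $\eta>0$. By covering, the factor $2$ may be replaced by any number larger than one. For solutions on balls of $\R^d$ there is no restriction on $t$.

There are $t_0>0$ and $\kappa\ge1$ with the following property. Each boundary ball $B$ of radius $t\le t_0$ has a Lipschitz domain $D_B$ with
\[
\Omega\cap B\subset D_B\subset\Omega\cap\kappa B,
\]
and the Lipschitz character of $t^{-1}D_B$ is uniformly bounded. Put $c_B(v)=0$ in the Dirichlet case and $c_B(v)=\fint_{D_B}v$ in the Neumann case. Subtracting $c_B(v)$ preserves solutions. For $v$ obeying the boundary condition,
\begin{equation}\label{po}
[v-c_B(v)]_{s,B}\lesssim t[\nabla v]_{s,\kappa B},\qquad s=1,2 .
\end{equation}

Set $K=8\kappa$. Let $B$ be a boundary ball of radius $t\le t_0/K$ and let $0<\nu\le1$. We say that $a^\e$ is \emph{$\nu$-close to $A$ on $B$} if, for every $a^\e$-solution $v$ in $KB$, there is an $A$-solution $\bar v$ in $4B$ with
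\begin{equation}\label{close}
[v-c_{4B}(v)-\bar v]_{2,4B}\le\nu t[\nabla v]_{2,KB}.
\end{equation}
By \eqref{po}, we then also have $[\bar v]_{2,4B}\lesssim t[\nabla v]_{2,KB}$.

\begin{lemma}[approximation]\label{app}
For every $\nu$ there is $\vartheta>0$ such that $a^\e$ is $\nu$-close to $A$ on $B$ in either of the following cases:
\begin{itemize}
\item[(a)] $|a^\e-A|\le\vartheta$ on $KB$;
\item[(b)] $A=\bar a$ and $\inf_c[\e\Phi(\cdot/\e)-c]_{2,KB}\le\vartheta t$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize so that $t=1$, $[\nabla v]_{2,KB}=1$ and $c_{4B}(v)=0$. Let $D=D_{4B}$, and let $V(D)$ be $H^1_0(D)$ or $H^1(D)$ according to the boundary condition. Define $\bar v=v+w$, where $w\in V(D)$ has mean zero in the Neumann case, by
\begin{equation}\label{vbar}
\int_DA\nabla\bar v\cdot\nabla\psi=\int_Da^\e\nabla v\cdot\nabla\psi\qquad\text{for all }\psi\in V(D).
\end{equation}
Then $\bar v$ is an $A$-solution in $4B$, and $w$ solves the problem for $A$ on $D$ with datum $(A-a^\e)\nabla v$. The energy estimate proves (a).

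In case (b), \eqref{cm} and the global Meyers estimate on $D$ \cite{Gr} give $\|\nabla\bar v\|_{L^{2+\eta}(D)}\lesssim1$, after decreasing $\eta$. Write $(\phi,\sigma)$ for the rescaled correctors minus the optimal constants. Let $\zeta$ be a cut-off that vanishes within distance $h$ of $\partial D$ and equals one beyond distance $2h$. Put $z=w+\zeta\phi_i\partial_i\bar v\in V(D)$. By \eqref{vbar} and the skew-symmetry of $\sigma_i$, for all $\psi\in V(D)$,
\[
\int_Da^\e\nabla z\cdot\nabla\psi=\int_D\big[(1-\zeta)(a^\e-\bar a)\nabla\bar v+(a^\e\phi_i-\sigma_i)\nabla(\zeta\partial_i\bar v)\big]\cdot\nabla\psi .
\]
Interior estimates give $|\zeta\nabla\bar v|+|\nabla(\zeta\nabla\bar v)|\lesssim h^{-1-d/2}$. The energy estimate and the inequalities of H\"older and Poincar\'e then yield
\[
\|w\|_{L^2(D)}\lesssim h^{\frac12-\frac1{2+\eta}}+h^{-1-d/2}\vartheta .
\]
Choose $h$ first and then $\vartheta$.
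\end{proof}

The next lemma is a weighted form of known interior estimates \cite{GNO,DO,JO}. We prove it because we need it for our choice of $\chi_*$.

\begin{lemma}[whole space]\label{whole}
Almost surely, for all $1<s<\infty$, $w\in A_s$ and compactly supported $f\in L^2(\R^d)$,
\[
\|[T^0_\e f]_*\|_{L^s_w}\lesssim\|[f]_*\|_{L^s_w},\qquad \|\C^{-1}T^0_\e f\|_{L^s_w}\lesssim\|\C f\|_{L^s_w}.
\]
\end{lemma}

\begin{proof}
\step1 Assume the first estimate holds for $w=1$ and some exponent $s_0\in(1,2]$. We prove it for $s>s_0$ and $w\in A_{s/s_0}$ by applying Lemma \ref{AM} to $F=[T^0_\e f]_*^{s_0}$ and $G=C\M([f]_*^{s_0})$.

Let $B=B(x_0,t)$. If $t\le r(x_0)$, then \eqref{g2} gives $\sup_BF\lesssim\inf_B\M F$, and we take $G_B=0$.

If $t>r(x_0)$, put $f_1=1_{8B}f$ and $\nabla v=T^0_\e(f-f_1)$. Take $G_B=4[T^0_\e f_1]_*^{s_0}$ and $H_B=4[\nabla v]_*^{s_0}$. Since $[f_1]_*$ is supported in $10B$, we have $\fint_{10B}G_B\lesssim\fint_{10B}[f]_*^{s_0}$. By \eqref{mv}, \eqref{cm} and \eqref{g1},
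\[
\sup_B[\nabla v]_*\lesssim[\nabla v]_{1,8B}\lesssim\fint_{10B}[\nabla v]_* .
\]
Hence $\sup_BH_B\lesssim\fint_{10B}(F+[f]_*^{s_0})$, as required.

\step2 The assumption of Step 1 holds for $s_0=2$, by \eqref{g1} and the energy estimate. So the unweighted estimate holds for all $s\ge2$, for both $a$ and $a^*$.

Now let $1<s_0<2$, $g=T^0_\e f$, and let $E$ be compact. Put
\[
h=\int_E[g]_*(x)^{s_0-2}\,|B_*(x)|^{-1}1_{B_*(x)}\,g\;dx .
\]
Then $\int g\cdot h=\int_E[g]_*^{s_0}$, and Minkowski's inequality gives $[h]_*\lesssim\M(1_E[g]_*^{s_0-1})$. Duality and \eqref{g1} therefore give the unweighted estimate at $s_0$. Every $w\in A_s$ belongs to $A_{s/s_0}$ for $s_0$ close to $1$, so Step 1 proves the first estimate.

\step3 Let $0\le\varphi\le1$, and suppose $f\mapsto T^0_\e(\varphi f)$ is bounded on $L^{s_0}$ for some $s_0\in(1,2]$. Put $Sf=\C^{-1}T^0_\e(\varphi f)$. By \eqref{mv} and \eqref{cm}, for every cube $Q$,
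\[
\sup_Q|S(f1_{(3Q)^c})|\lesssim\fint_{3Q}|T^0_\e(\varphi f1_{(3Q)^c})|\lesssim\inf_Q\Big(\M\big(T^0_\e(\varphi f)\big)+\big(\M|f|^{s_0}\big)^{1/s_0}\Big).
\]
By Lemma \ref{Le}, $S$ is bounded on $L^s_w$ for $s>s_0$ and $w\in A_{s/s_0}$.

Use this first for $a^*$, with $\varphi=1$ and $s_0=2$. By duality, $T^0_\e\C^{-1}$ is bounded on $L^{s_0}$ for all $1<s_0<2$. Using it again, with $\varphi=\C^{-1}$ and $s_0$ close to $1$, proves the second estimate.
\end{proof}

\section{Calder\'on--Zygmund estimates}

Throughout this section $1<q<\infty$ and $\omega\in A_q$ are fixed.

\subsection{Basic ingredients}

Let $A$ be $(q,\omega)$-admissible with constant $N$. The constants in this subsection depend on $A$ only through $\lambda$ and $N$.

\begin{lemma}[weighted reverse H\"older inequality]\label{RH}
There is $q_2>q$ such that, for every ball $B$ of radius at most $t_0$ and every $A$-solution $v$ in $2B$,
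\[
[\nabla v]_{q_2,B,\omega}\lesssim[\nabla v]_{2,2B}.
\]
\end{lemma}

\begin{proof}
First let $B$ be a boundary ball of radius $t\le t_0/K$, and let $v$ be a solution in $KB$. Take a bounded $h$ supported in $\Omega\cap B$ with $\|h\|_{L^{q'}_{\omega'}}=1$, and put $\nabla z=T_{A^*}h$. Admissibility and H\"older's inequality give
\[
[\nabla z]_{1,KB}\lesssim|B|^{-1}\omega(B)^{1/q}=:Z .
\]
Put $v_0=v-c_{4B}(v)$ and $z_0=z-c_{4B}(z)$. Let $\zeta\in C_c^\infty(3B)$ equal one on $2B$. Test the equation of $z$ with $\zeta v_0$ and that of $v$ with $\zeta z_0$. This gives
\[
\int h\cdot\nabla v=\int z_0\nabla\zeta\cdot A\nabla v-\int\nabla z\cdot A\,v_0\nabla\zeta .
\]
By \eqref{po}, $[z_0]_{1,4B}\lesssim tZ$. The function $z_0$ is an $A^*$-solution in every ball of radius $t$ centered in $3B\setminus2B$. So \eqref{cm} and Poincar\'e's inequality on small balls give
\[
\|\nabla z\|_{L^2(3B\setminus2B)}+t^{-1}\|z_0\|_{L^2(3B\setminus2B)}\lesssim|B|^{1/2}Z .
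\]
Consequently $|\int h\cdot\nabla v|\lesssim\omega(B)^{1/q}[\nabla v]_{2,KB}$. Taking the supremum over $h$ yields $[\nabla v]_{q,B,\omega}\lesssim[\nabla v]_{2,KB}$.

On interior balls the same bound follows from interior gradient estimates. Choose $q_0<q$ with $\omega\in A_{q_0}$. By covering and \eqref{cm}, for every ball $B$ of radius at most $t_0$ and every solution in $2B$,
\[
[\nabla v]_{q,B,\omega}\lesssim[\nabla v]_{1,2B}\lesssim[\nabla v]_{q_0,2B,\omega}.
\]
Gehring's lemma for the doubling measure $\omega\,dx$ \cite[Theorem 3.22]{BB} raises the exponent $q$ on the left to some $q_2>q$. A further covering restores the factor $2$.
\end{proof}

The next lemma moves the supremum over all solutions inside the norm.

\begin{lemma}[envelope]\label{env}
For every boundary ball $B$ of radius $t\le t_0/K$ there is a function $e_B\ge0$, vanishing outside $\Omega\cap B$, such that $[e_B]_{q_2,B,\omega}\lesssim1$ and
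\[
|\nabla v|\le t^{-1}[v]_{2,4B}\;e_B\quad\text{in }\Omega\cap B
\]
for every $A$-solution $v$ in $4B$.
\end{lemma}

\begin{proof}
Rescale so that $t=1$. Let $H_s$ be the space of square integrable $A$-solutions in $sB$, with norm $[\cdot]_{2,sB}$. By Caccioppoli's inequality it is a Hilbert space. For $s'<s\le4$, the restriction $H_s\to H_{s'}$ factors through $v\mapsto\zeta v\in H^1(D_{4B})$, with a cut-off $\zeta$, and the embedding $H^1(D_{4B})\subset L^2(D_{4B})$. Its singular values are therefore $O(j^{-1/d})$.

Write the restriction $H_4\to H_3$ as a product of $d+1$ such maps. Since $s_{i+j-1}(S_1S_2)\le s_i(S_1)s_j(S_2)$, its singular values satisfy $s_j\lesssim j^{-1-1/d}$, and they are summable. The singular value decomposition provides unit vectors $v_j\in H_3$, independent of $v$, with
\[
v=\sum_js_jc_jv_j\ \text{ in }H_3,\qquad|c_j|\le[v]_{2,4B}.
\]
By interior estimates the series may be differentiated termwise in $\Omega\cap B$. Put $e_B=1_{\Omega\cap B}\sum_js_j|\nabla v_j|$. Lemma \ref{RH} and \eqref{cm} give $[\nabla v_j]_{q_2,B,\omega}\lesssim1$, which completes the proof.
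\end{proof}

\subsection{Quenched estimates}

\begin{proposition}[deterministic majorant]\label{maj}
Let $\bar a$ be $(q,\omega)$-admissible. There are $q_1>q$ and deterministic functions $k_t\ge1$ on $\Omega$, for $0<t\le1$, such that
\begin{equation}\label{kb}
[k_t]_{q_1,B,\omega}\lesssim1\quad\text{for all balls $B$ of radius }70t,
\end{equation}
and the following holds almost surely. If $x\in\Omega$ and $v$ is an $a^\e$-solution in $B(x,t)$, then
\begin{equation}\label{ka}
[\nabla v]_*(x)\lesssim k_t(x)[\nabla v]_{2,B(x,t)}\qquad\text{provided }t\ge r(x).
\end{equation}
Under the hypothesis of Theorem \ref{T2}, there are deterministic $k_t\ge1$, now depending on $\e$, that satisfy \eqref{kb} and
\begin{equation}\label{kp}
|\nabla v(x)|\lesssim\C(x)k_t(x)[\nabla v]_{2,B(x,t)}\qquad\text{for all }0<t\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $1/\rho$ be a large integer, to be fixed in Step 2. The constants in Step 1 and in \eqref{sum} do not depend on $\rho$.

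Consider the nested grids of cubes of side $\ell_j=\ell_0\rho^j$, $j\ge0$, where $\ell_0$ is a small multiple of $t_0$. A cube $Q$ of generation $j$ is a \emph{boundary cube} if $\operatorname{dist}(Q,\partial\Omega)\le\ell_j$. The parent of a boundary cube is a boundary cube. To each boundary cube attach a boundary ball $B_Q$ of radius $4\sqrt d\,\ell_j$, centered within distance $\ell_j$ of $Q$. With $L=8\sqrt dK$,
\[
B(x,\ell_j)\subset B_Q,\qquad KB_Q\subset B(x,L\ell_j)\qquad\text{for }x\in Q .
\]
For small $\rho$, each boundary cube $Q'$ that is a child of $Q$ satisfies $4\kappa KB_{Q'}\subset B_Q$.

Fix a deterministic sequence $(A_j)$ of matrices that are admissible with constant $N$. For a boundary cube $Q$ of generation $j$, let $e_Q$ be the envelope of $A_j$ on $B_Q$. Call $Q$ \emph{good} if $a^\e$ is $\nu$-close to $A_j$ on $B_Q$, where $\nu=\rho^{1+d/2}$.

\step1 Passing from a cube to its child. Let $v$ be an $a^\e$-solution in $KB_Q$ and put $E(Q)=[\nabla v]_{2,KB_Q}$. Let $Q'$ be a boundary child of $Q$ and put $B'=KB_{Q'}$.

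Suppose $Q$ is good. Take $\bar v$ from \eqref{close}, and put $c=c_{4B_Q}(v)$ and $c'=c_{2B'}(\bar v)$. Apply Caccioppoli's inequality to $v-c-c'$, and then \eqref{po} and \eqref{cm} to $\bar v$. We obtain
\begin{align*}
E(Q')&\lesssim\ell_{j+1}^{-1}\big([v-c-\bar v]_{2,2B'}+[\bar v-c']_{2,2B'}\big)\\
&\lesssim\rho^{-1-d/2}\nu E(Q)+[\nabla\bar v]_{1,4\kappa B'} .
\end{align*}
Lemma \ref{env} now gives, for a constant $C_0\ge1$,
\begin{equation}\label{one}
E(Q')\le\mu(Q')E(Q),\qquad\mu(Q'):=C_0\big(1+[e_Q]_{1,4\kappa B'}\big).
\end{equation}
The number $\mu(Q')\ge1$ is deterministic, and we define it whether or not $Q$ is good. If $Q$ is not good, we only use the trivial bound $E(Q')\le\rho^{-d/2}\mu(Q')E(Q)$.

\step2 Construction of $k_t$. Fix $q<q_1<q_2$. Let $U$ be the union of the boundary children of $Q$. Since $\partial\Omega$ is Lipschitz, $|U|\lesssim\rho|Q|$. Hence $\omega(U)\lesssim\rho^{\eta_1}\omega(Q)$ for some $\eta_1>0$. On $Q'$ we have $\mu(Q')\lesssim1+\M e_Q$. By H\"older's inequality, the boundedness of $\M$ on $L^{q_2}_\omega$, and Lemma \ref{env},
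\begin{equation}\label{sum}
\sum_{Q'}\mu(Q')^{q_1}\omega(Q')\lesssim\int_U(1+\M e_Q)^{q_1}\omega\lesssim\rho^{\eta_1(1-q_1/q_2)}\omega(Q).
\end{equation}
Fix $\rho$ so small that the left side is at most $\frac12\omega(Q)$. This also fixes $\nu$ and the number $\vartheta$ of Lemma \ref{app}.

Given $t$, let $j$ be the least index with $L\ell_j\le t$, so that $\ell_j\sim t$. Let $Q_i(x)$ be the cube of generation $i$ containing $x$. Define
\[
k_t(x)=\prod\big\{\mu(Q_i(x)):\ i>j,\ Q_i(x)\text{ is a boundary cube}\big\}.
\]
For $x\in\Omega$ the product is finite. Bound $k_t^{q_1}$ by the sum of the $q_1$-th powers of the partial products and iterate \eqref{sum}. For every cube $Q$ of generation $j$ this gives
\[
\int_{Q\cap\Omega}k_t^{q_1}\omega\le\sum_{n\ge0}2^{-n}\omega(Q)=2\omega(Q).
\]
Since $\omega$ is doubling, \eqref{kb} follows.

\step3 Proof of \eqref{ka}. Take $A_i=\bar a$ for all $i$. By \eqref{chi1} and Lemma \ref{app}(b), a boundary cube $Q_i(x)$ is good whenever $\ell_i\ge Cr(x)$. So only boundedly many boundary cubes $Q_i(x)$ with $\ell_i\ge r(x)$ fail to be good.

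Let $i\ge j$ be the largest index such that $Q_i(x)$ is a boundary cube and $\ell_i\ge r(x)$. By Step 1, and because $\mu\ge1$,
\[
E(Q_i(x))\lesssim k_t(x)E(Q_j(x))\lesssim k_t(x)[\nabla v]_{2,B(x,t)} .
\]
It remains to show $[\nabla v]_*(x)\lesssim E(Q_i(x))$. If $\ell_{i+1}<r(x)$, this follows by comparing volumes. Otherwise $\delta(x)>\ell_{i+1}\ge r(x)$, and it follows from \eqref{mv} in $B(x,\ell_{i+1})$. If no such $i$ exists, the same alternative applied to $\ell_j$ gives \eqref{ka} directly.

\step4 Proof of \eqref{kp}. Choose a finite $\vartheta/2$-net $A^1,\dots,A^n$ in the bounded set of matrices that are admissible with constant $N$. For each $l$, let $k^l_t$ be the function of Step 2 for the sequence
\[
A_i=\bar a\ \text{ if }\ell_i\ge\e,\qquad A_i=A^l\ \text{ if }\ell_i<\e .
\]
Put $k_t=\sum_lk^l_t$. It is deterministic and satisfies \eqref{kb}.

Given $x$ and the realization, choose $l$ with $|a^\e(x)-A^l|\le\vartheta/2$, and write $\chi=\chi_*(x/\e)$. By \eqref{chi1} and Lemma \ref{app}, a boundary cube $Q_i(x)$ is good for this sequence unless
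\[
C^{-1}\e\chi^{-1/\alpha}\le\ell_i\le C\e\chi .
\]
Each exceptional cube costs a factor $\rho^{-d/2}$. Together they cost at most $C\chi^{\frac d2(1+1/\alpha)}=C\,\C(x)^{1/2}$.

Iterate Step 1 down to the last boundary cube $Q_i(x)$, and then apply the second estimate of \eqref{mv} in $B(x,\ell_{i+1})\subset\Omega$. If $Q_j(x)$ is not a boundary cube, apply it directly in $B(x,\ell_j)$. This proves \eqref{kp}.
\end{proof}

Apply Proposition \ref{maj} also to $(a^*,q',\omega')$. This gives functions $k^*_t$ and an exponent $q_1^*>q'$. Define the deterministic positive operator
\[
\K g(x)=\sum_{\substack{\tau\in2^{\mathbb Z}\\ \delta(x)/50\le\tau\le1}}k_\tau(x)\,\tau^{-d}\int_{\Omega\cap B(x,9\tau)}k^*_\tau\,g ,\qquad x\in\Omega .
\]

\begin{lemma}\label{Kb}
The operator $\K$ is bounded on $L^q_\omega(\Omega)$.
\end{lemma}

\begin{proof}
For each dyadic $\tau\le1$, take the balls of radius $70\tau$ centered at the points of a maximal $\tau$-separated subset of $\partial\Omega$. If $\delta(x)\le50\tau$, one of them contains $B(x,9\tau)$. Let $\mathcal B$ be the family of all these balls, over all $\tau$.

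Each $B\in\mathcal B$ contains a ball $E_B\subset\Omega$ of comparable radius on which $\delta\sim\tau$. The balls $E_B$ have bounded overlap, and $\omega(E_B)\sim\omega(B)$, $\omega'(E_B)\sim\omega'(B)$.

Put $s_1=q_1'<q'$ and $s_2=(q_1^*)'<q$. For $g,h\ge0$ on $\Omega$, H\"older's inequality and \eqref{kb} give
\begin{align*}
\int h\,\K g&\lesssim\sum_{B\in\mathcal B}\frac1{|B|}\int_Bk_\tau h\int_Bk^*_\tau g
\lesssim\sum_{B\in\mathcal B}\frac{\omega(B)\omega'(B)}{|B|}\Big[\frac h\omega\Big]_{s_1,B,\omega}\Big[\frac g{\omega'}\Big]_{s_2,B,\omega'}\\
&\lesssim\Big(\sum_B\omega(E_B)\Big[\frac h\omega\Big]^{q'}_{s_1,B,\omega}\Big)^{1/q'}\Big(\sum_B\omega'(E_B)\Big[\frac g{\omega'}\Big]^q_{s_2,B,\omega'}\Big)^{1/q}.
\end{align*}
The last step uses the $A_q$ condition $\omega(B)^{1/q}\omega'(B)^{1/q'}\lesssim|B|$. By the maximal theorem for the doubling measures $\omega\,dx$ and $\omega'dx$, the right side is at most
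\[
C\|h/\omega\|_{L^{q'}_\omega}\|g/\omega'\|_{L^q_{\omega'}}=C\|h\|_{L^{q'}_{\omega'}}\|g\|_{L^q_\omega}.\qedhere
\]
\end{proof}

\begin{proposition}[pointwise domination]\label{dom}
Let $\bar a$ be $(q,\omega)$-admissible, and let $\mathcal E$ be the event that $r\le1$ on $\Omega$. Almost surely, for all $f\in L^2(\Omega)$,
\begin{equation}\label{d1}
[T_\e f]_*\lesssim1_{\mathcal E}[T^0_\e f]_*+\M G+\K G\quad\text{in }\Omega,\qquad G=1_\Omega[f]_* .
\end{equation}
Under the hypothesis of Theorem \ref{T2}, with $\K$ built from the functions in \eqref{kp},
\begin{equation}\label{d2}
\C^{-1}|T_\e f|\lesssim\C^{-1}|T^0_\e f|+\M G+\K G\quad\text{a.e.\ in }\Omega,\qquad G=\C|f| .
\end{equation}
\end{proposition}

\begin{proof}
Outside $\mathcal E$, the function $r$ is comparable to a constant on $\Omega$ and is at least $0.99$ there. Cover $\Omega$ by boundedly many balls of radius $1/4$. The energy estimate then gives $[T_\e f]_*(x)\lesssim r(x)^{-d/2}\|f\|_{L^2}\lesssim\int_\Omega G$, which is enough.

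Now assume $\mathcal E$. Put $P=T_\e-T^0_\e$ and fix $x\in\Omega$. Let $t$ be the least dyadic number with $t\ge\max\{2r(x),\delta(x)/50\}$. Split $f=f_0+\sum_\tau f_\tau$, with $\tau=t,2t,4t,\dots$, where
\[
f_0=f1_{B(x,4t)},\qquad f_\tau=f1_{B(x,8\tau)\setminus B(x,4\tau)} .
\]
Only $\tau\le1$ contribute.

\step1 The terms $f_\tau$. If $[f_\tau]_*(y)\ne0$, the Lipschitz bound for $r$ gives $r(y)\le\tau$ and $3\tau\le|x-y|\le9\tau$.

Let $h$ be supported in $B(x,\tau)$ with $\|h\|_{L^2}=1$. For such $y\in\Omega$, the field $T_\e^*h$ is the gradient of a solution of the adjoint problem in $B(y,\tau)$. By \eqref{ka} and the energy estimate, $[T_\e^*h]_*(y)\lesssim k^*_\tau(y)\tau^{-d/2}$. So \eqref{g1} gives
\[
\Big|\int T_\e f_\tau\cdot h\Big|=\Big|\int f_\tau\cdot T_\e^*h\Big|\lesssim\tau^{-d/2}\int_{\Omega\cap B(x,9\tau)}k^*_\tau G .
\]
Take the supremum over $h$, and apply \eqref{ka} to $T_\e f_\tau$ in $B(x,\tau)$. We get
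\[
[T_\e f_\tau]_*(x)\lesssim k_\tau(x)\tau^{-d}\int_{\Omega\cap B(x,9\tau)}k^*_\tau G .
\]
The same argument with \eqref{mv} gives this bound for $T^0_\e f_\tau$, with $1$ in place of $k_\tau$ and $k_\tau^*$. Summing over $\tau$ yields $\sum_\tau[Pf_\tau]_*(x)\lesssim\K G(x)$.

\step2 The term $f_0$. If $2r(x)\ge\delta(x)/50$, then $t<4r(x)$. The energy estimate and \eqref{g2} give
\[
[Pf_0]_*(x)\lesssim[f]_{2,B(x,16r(x))}\lesssim\M G(x).
\]
Otherwise $B(x,25t)\subset\Omega$. The field $Pf_0$ is the gradient of an $a^\e$-harmonic function in $\Omega$, and $P^*h$ has the same property for the adjoint coefficients. Let $h$ be supported in $B(x,t)$ with $\|h\|_{L^2}=1$. By \eqref{mv}, $[P^*h]_*\lesssim t^{-d/2}$ on $B(x,5t)$, and this ball contains the support of $[f_0]_*$. Duality and \eqref{mv} give
\[
[Pf_0]_*(x)\lesssim[Pf_0]_{2,B(x,t)}\lesssim\fint_{B(x,5t)}G\le\M G(x).
\]
This proves \eqref{d1}.

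\step3 For \eqref{d2}, repeat Steps 1 and 2 with $r$ replaced by $0$. Use \eqref{kp} and the second estimate of \eqref{mv}, and estimate $\int f_\tau\cdot T^*_\e h$ pointwise instead of by \eqref{g1}. Only the second case of Step 2 occurs. The estimate at $x$ produces the factor $\C(x)$, and the adjoint estimate at $y$ produces the factor $\C(y)$ contained in $G$.
\end{proof}

\subsection{Annealed estimates}

We use the following consequence of extrapolation. Let $H,G\ge0$ be random fields and $1<p<\infty$. Suppose that for every $w\in A_p$ we have $\|H\|_{L^p_w}\lesssim\|G\|_{L^p_w}$ almost surely, with a constant controlled by $[w]_{A_p}$. Taking expectations gives the same inequality for the pair $(\langle H^p\rangle^{1/p},\langle G^p\rangle^{1/p})$. Lemma \ref{RdF} then yields
\begin{equation}\label{ex}
\|\langle H^p\rangle^{1/p}\|_{L^q_\omega}\lesssim\|\langle G^p\rangle^{1/p}\|_{L^q_\omega}.
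\end{equation}
In particular, this applies to $H=\M G$.

\begin{proof}[Proof of Theorem \ref{T1}]
\step1 (i) implies (ii) and (iii). Put $G=1_\Omega[f]_*$ and $H=1_{\mathcal E}[T^0_\e f]_*+\M G$. On $\mathcal E$, \eqref{g2} gives $[f]_*\lesssim\M G$ on $\R^d$. By Lemma \ref{whole}, $\|H\|_{L^s_w}\lesssim\|G\|_{L^s_w}$ for all $1<s<\infty$ and $w\in A_s$. Now (ii) follows from \eqref{d1} and Lemma \ref{Kb}.

Since $\K$ is positive and deterministic, Minkowski's inequality gives
\[
\langle(\K G)^p\rangle^{1/p}\le\K\big(\langle G^p\rangle^{1/p}\big).
\]
Together with \eqref{d1}, \eqref{ex} and Lemma \ref{Kb}, this proves (iii). Note also that (ii) implies (iii) for $p=q$.

\step2 (iii) at an exponent $p_1$ implies (iv) whenever $p<p_1<\bar p$. Write $\chi=\chi_*(\cdot/\e)$. On $\Omega$ we have
\[
[g]_\e\le\chi^{d/2}[g]_*,\qquad[f]_*\lesssim\chi^{d/2}\M(1_\Omega[f]_\e).
\]
For the second bound, cover $\Omega\cap B_*(x)$ with bounded overlap by balls $B'$ of radius $\e/2$ centered in this set, and sum the inequalities $\|f\|_{L^2(B')}\lesssim\e^{-d/2}\int_{B'\cap\Omega}[f]_\e$.

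Fix $p_2\in(p_1,\bar p)$. H\"older's inequality in probability and \eqref{ex} give
\[
\|[T_\e f]_\e\|_{p,q,\omega}\lesssim\|[f]_*\|_{p_1,q,\omega}\lesssim\|\M(1_\Omega[f]_\e)\|_{p_2,q,\omega}\lesssim\|[f]_\e\|_{\bar p,q,\omega}.
\]

\step3 (iv) for one pair implies (i). Let $f,h\in C_c^\infty(\Omega)$ be deterministic. By qualitative homogenization, $T_\e f\rightharpoonup T_{\bar a}f$ in $L^2$ almost surely. The energy estimate permits dominated convergence, so
\begin{align*}
\Big|\int T_{\bar a}f\cdot h\Big|&\le\liminf_{\e\to0}\int_\Omega\big\langle[T_\e f]_\e\big\rangle[h]_\e\\
&\lesssim\lim_{\e\to0}\|[f]_\e\|_{L^q_\omega}\|[h]_\e\|_{L^{q'}_{\omega'}}=\|f\|_{L^q_\omega}\|h\|_{L^{q'}_{\omega'}} .
\end{align*}
Density gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Repeat Step 1 above with \eqref{d2}, $G=\C|f|$ and $H=\C^{-1}|T^0_\e f|+\M G$. This gives \eqref{pw1}. Since $\C(x)$ has all moments, uniformly in $x$ and $\e$, \eqref{pw2} follows from \eqref{pw1} at an intermediate exponent and H\"older's inequality.
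\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
In each case every constant matrix of the relevant class is known to be admissible. For (a), this follows from the reverse H\"older inequalities in \cite[Lemma 5.7 and Remark 5.8]{WX1} and the criterion of \cite{S05}; see also \cite{GSS}. For (b), the skew part of a constant scalar matrix does not affect the Dirichlet problem. A linear change of variables then reduces the claim to \cite{JK}. Case (c) is contained in \cite[Theorem 1.3]{S20}.

By a Neumann series, admissibility is an open condition on $A$, with locally uniform constants. Each class is compact, so $N$ and $\theta_0$ may be chosen uniformly. Finally, $\bar a$ is symmetric whenever $a$ is.
\end{proof}

\section{Optimality of the range}

Let $d\ge4$, $k=\lceil d/2\rceil$ and $n=k-1$. For $x\ne0$, let $\varphi(x)$ be the angle between $x$ and $-e_d$. For $0<\theta<1$, consider the closed convex cone $\Gamma_\theta=\{\varphi\le\theta\}\cup\{0\}$. Each set $B_t\setminus\Gamma_\theta$ is a Lipschitz domain.

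Our unknown $u$ takes values in the symmetric $n$-tensors, a space of dimension $\binom{d+k-2}{k-1}$. Let $\operatorname{Sym}$ be the orthogonal projection onto fully symmetric $k$-tensors, and put $\mathcal Ru=\nabla u-\operatorname{Sym}\nabla u$. For $\tau\ge1$ define
\[
A_\tau\xi=\xi+\tau(\xi-\operatorname{Sym}\xi),\qquad E_\tau(u;B)=\int_B|\nabla u|^2+\tau|\mathcal Ru|^2 .
\]
The matrix $A_\tau$ is symmetric and positive definite. Let $H_{\theta,\tau}$ be the space of $u\in H^1(B_1)$ that vanish on $\Gamma_\theta$ and solve $\nabla\cdot A_\tau\nabla u=0$ in $B_1\setminus\Gamma_\theta$. It is a Hilbert space with norm $\|u\|=E_\tau(u;B_1)^{1/2}$.

\begin{proposition}\label{cone}
For every $\gamma>\frac12$ there are $\theta$, $\tau$ and $u\in H_{\theta,\tau}$ with
\[
\sup_{0<t<1}t^{-2\gamma}\int_{B_t}|\nabla u|^2=\infty .
\]
\end{proposition}

We shall let $\tau\to\infty$, which forces $u=\nabla^nw$ with $\Delta^kw=0$, and then let $\theta\to0$. To keep the constants bounded in the first limit, we need a decomposition of $u$.

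\begin{lemma}\label{dec}
Fix $\theta$. Every symmetric $n$-tensor field $u\in H^1(B_1)$ vanishing on $\Gamma_\theta$ can be written as $u=\nabla^nw+z$, where $w$ and $z$ depend linearly on $u$, vanish on $\Gamma_\theta$, and satisfy
\[
\|z\|_{H^1(B_1)}\lesssim_\theta\|\mathcal Ru\|_{L^2(B_1)},\qquad\|w\|_{H^k(B_1)}\lesssim_\theta\|\nabla u\|_{L^2(B_1)} .
\]
\end{lemma}

\begin{proof}
By \cite{CM} there are linear operators $R_1,R_2$ on differential forms in $B_1$, bounded from $H^s$ to $H^{s+1}$ for all $s\ge0$, such that $\beta=dR_1\beta+R_2d\beta$ for every $1$-form $\beta$.

Apply this in the first index of a symmetric $l$-tensor field $v\in H^{s+1}$. We get $v=\nabla v'+z'$, where $v'\in H^{s+2}$ is a symmetric $(l-1)$-tensor field and $\|z'\|_{H^{s+1}}\lesssim\|\operatorname{curl}v\|_{H^s}$. Here the curl is taken in the first index. If $l\ge2$, the symmetry of $v$ gives $\|\operatorname{curl}v'\|_{H^{s+1}}\lesssim\|z'\|_{H^{s+1}}$.

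Start with $v=u$ and $s=0$, noting that $|\operatorname{curl}u|\lesssim|\mathcal Ru|$. After $n$ steps we have $u=\nabla^nw_0+z_0$, with $w_0\in H^k$ and $\|z_0\|_{H^1}\lesssim\|\mathcal Ru\|_{L^2}$.

On the convex set $\Lambda=B_1\cap\operatorname{int}\Gamma_\theta$ we have $\nabla^nw_0=-z_0$. After subtracting from $w_0$ a polynomial of degree less than $n$, we may assume $\|w_0\|_{H^k(\Lambda)}\lesssim_\theta\|z_0\|_{H^1}$. Let $w_1\in H^k(B_1)$ be the image of $w_0|_\Lambda$ under a bounded extension operator. Put $w=w_0-w_1$ and $z=z_0+\nabla^nw_1$. Both vanish on $\Lambda$. The bound for $w$ follows from $\nabla^kw=\nabla u-\nabla z$ and Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Suppose the supremum is finite for all $\theta,\tau,u$. Fix $\frac12<\gamma_2<\gamma_1<\gamma$. Let $\zeta\in C_c^\infty(B_1)$ be nonnegative and equal to one on $B_{1/2}$.

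\step1 Decay that is uniform in $\tau$. Fix $\theta$, and define $Su=2^{1-d/2}u(\cdot/2)$ on $H_{\theta,\tau}$. Then $\|S^ju\|^2=E_\tau(u;B_{2^{-j}})$. By the uniform boundedness principle, the spectral radius of $S$ is at most $2^{-\gamma}$ for every $\tau$.

With $w,z$ from Lemma \ref{dec}, the field $\psi=\nabla^n(\zeta w)+\zeta z$ belongs to $H^1_0(B_1\setminus\Gamma_\theta)$. Since $\mathcal R\nabla^n=0$,
\[
|\nabla\psi-\zeta\nabla u|\lesssim|z|+\sum_{j\le n}|\nabla^jw|,\qquad|\mathcal R\psi-\zeta\mathcal Ru|\lesssim|z| .
\]
Testing the equation with $\psi$ gives
\[
\|Su\|^2\lesssim\|u\|\big(\|w\|_{H^n}+\tau^{1/2}\|z\|_{L^2}\big).
\]
The map $u\mapsto(w,\tau^{1/2}z)$ is bounded into $H^k\times H^1$ uniformly in $\tau$, and this space embeds compactly into $H^n\times L^2$. Lemma \ref{pow} therefore yields
\begin{equation}\label{dec1}
E_\tau(u;B_{2^{-j}})\le C_\theta\,2^{-2j\gamma_1}E_\tau(u;B_1)\qquad\text{for all }\tau\ge1,\ j\ge0,\ u\in H_{\theta,\tau}.
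\end{equation}

\step2 The limit $\tau\to\infty$. Let $H_\theta$ be the space of $w\in H^k(B_1)$ that vanish on $\Gamma_\theta$ and solve $\Delta^kw=0$ in $B_1\setminus\Gamma_\theta$, with the $H^k(B_1)$ norm.

Given $w\in H_\theta$, let $u_\tau$ minimize $E_\tau(\cdot\,;B_1)$ on $\nabla^nw+H^1_0(B_1\setminus\Gamma_\theta)$. Then $u_\tau\in H_{\theta,\tau}$ and $E_\tau(u_\tau;B_1)\le\int_{B_1}|\nabla^kw|^2$. Along a subsequence, $u_\tau\rightharpoonup u$ in $H^1$, with $\mathcal Ru=0$.

The field $u-\nabla^nw$, extended by zero to $\R^d$, has a fully symmetric gradient. So it equals $\nabla^n\psi$ for some $\psi\in H^k_{\rm loc}(\R^d)$. The exterior of $B_1\setminus\Gamma_\theta$ is connected, and $\psi$ is a polynomial of degree less than $n$ there. Subtracting it, we may assume $\psi\in H^k_0(B_1\setminus\Gamma_\theta)$. Then $\nabla^k\psi$ is orthogonal to $\nabla^kw$, while
\[
\int_{B_1}|\nabla^k(w+\psi)|^2\le\int_{B_1}|\nabla^kw|^2
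\]
by lower semicontinuity. Hence $\psi=0$ and $u=\nabla^nw$. Passing to the limit in \eqref{dec1} gives
\begin{equation}\label{dec2}
\int_{B_{2^{-j}}}|\nabla^kw|^2\le C_\theta\,2^{-2j\gamma_1}\int_{B_1}|\nabla^kw|^2\qquad\text{for all }w\in H_\theta .
\end{equation}

\step3 Decay that is uniform in $\theta$. On $H_\theta$ define $Sw=2^{k-d/2}w(\cdot/2)$. For fixed $\theta$, the quantity $\|\nabla^kw\|_{L^2}$ is an equivalent norm. So \eqref{dec2} shows that the spectral radius of $S$ is at most $2^{-\gamma_1}$. Testing the equation with $\zeta w$ gives $\|Sw\|^2_{H^k}\lesssim\|w\|_{H^k}\|w\|_{H^{k-1}}$, uniformly in $\theta$. By Lemma \ref{pow} again,
\begin{equation}\label{dec3}
\int_{B_{2^{-j}}}|\nabla^kw|^2\le C\,2^{-2j\gamma_2}\|w\|^2_{H^k(B_1)}\qquad\text{for all }0<\theta<1,\ w\in H_\theta .
\end{equation}

\step4 The limit $\theta\to0$. Put
\[
\beta=k-\frac{d-1}2,\qquad W(x)=(|x|+x_d)^\beta .
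\]
We claim that $\Delta^kW=0$ off the ray $\{-se_d:s\ge0\}$. If $d$ is odd, then $\beta=1$, and $|x|$ is a multiple of the fundamental solution of $\Delta^k$. If $d$ is even, then $\beta=\frac12$, and $\log|x|$ is such a multiple. Take real parts in the identity
\[
\sqrt z=\frac1{2\pi}\int_0^\infty\log(1+z/s)\,s^{-1/2}ds,\qquad z=x_d+i|x'| ,
\]
where $x=(x',x_d)$. This gives
\[
W(x)=\frac1{\sqrt2\,\pi}\int_0^\infty\log\frac{|x+se_d|}{s}\,\frac{ds}{\sqrt s},
\]
and the claim follows.

Let $\zeta_1$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. Put $W_\theta=\zeta_1(\varphi/\theta)W$. Near the ray, $W=|x'|^{2\beta}(|x|-x_d)^{-\beta}$. Hence, uniformly in $\theta$,
\[
|\nabla^jW|+|\nabla^jW_\theta|\lesssim|x|^{\beta-j}\varphi^{2\beta-j}\qquad\text{for }0\le j\le k .
\]
The right side is square integrable on $B_1$, because
\[
2(\beta-k)+d-1=0,\qquad 2(2\beta-k)+d-2=2\beta-1\ge0 .
\]
So $W\in H^k(B_1)$, and $W_\theta\to W$ in $H^k(B_1)$ as $\theta\to0$.

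Let $\psi_\theta$ be the projection of $W_\theta$ onto $H^k_0(B_1\setminus\Gamma_\theta)$ with respect to the form $\int\nabla^kv\cdot\nabla^kv'$. Then $W_\theta-\psi_\theta\in H_\theta$. Since $W$ is orthogonal to $H^k_0(B_1\setminus\Gamma_\theta)$,
\[
\|\nabla^k\psi_\theta\|_{L^2}\le\|\nabla^k(W_\theta-W)\|_{L^2}\to0 .
\]
Thus $W_\theta-\psi_\theta\to W$ in $H^k(B_1)$, and \eqref{dec3} holds for $W$. But $W$ is homogeneous of degree $\beta$ and is not a polynomial, so $\int_{B_t}|\nabla^kW|^2=ct$ with $c>0$. This contradicts $2\gamma_2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By duality we may assume $q>2$. Admissibility with $\omega=1$ is invariant under dilations of the domain.

(a) Since $q>\frac{2d}{d-1}$, the number $\gamma=\frac d2-\frac dq$ exceeds $\frac12$. Take $\theta,\tau,u$ from Proposition \ref{cone}. If $A_\tau$ were $(q,1)$-admissible on $B_2\setminus\Gamma_\theta$, Lemma \ref{RH} would give $\nabla u\in L^q$ near the origin. H\"older's inequality would then give $\int_{B_t}|\nabla u|^2\lesssim t^{2\gamma}$, a contradiction.

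(b) For $R>1$, consider on complex-valued functions the operator
\[
(\partial_2-iR\partial_1)(\partial_2+i\partial_1)+\sum_{j\ge3}\partial_j^2=R\partial_1^2+\sum_{j\ge2}\partial_j^2-i(R-1)\partial_1\partial_2 .
\]
Split the mixed term equally between the entries $(1,2)$ and $(2,1)$ of its matrix $A$. Then $\operatorname{Re}(A\xi\cdot\bar\xi)\ge|\xi|^2$, so this is a real system with $m=2$ satisfying \eqref{ell}. The function
\[
u=(x_1+iRx_2)^\mu-(x_1-ix_2)^\mu,\qquad\mu=\frac{2\pi i}{\log R+i\pi},
\]
solves it in $(0,1)^d$ and vanishes on the faces $x_1=0$ and $x_2=0$. Moreover,
\[
|\nabla u|\sim_R|(x_1,x_2)|^{\operatorname{Re}\mu-1},\qquad\operatorname{Re}\mu=\frac{2\pi^2}{\pi^2+\log^2R}>0 .
\]
Thus $u\in H^1$. For large $R$, however, $\nabla u\notin L^q$ near any point of the edge $x_1=x_2=0$. By Lemma \ref{RH}, $A$ is not admissible.
\end{proof}

\begin{remark}\label{Lp}\rm
Let $s>\frac{2(d-1)}{d-3}$, so that $\gamma=\frac d2-1-\frac{d-1}s>\frac12$. Take $u$ from Proposition \ref{cone}. The cone is smooth away from its vertex, so $u$ has Lipschitz boundary values on $D=B_{1/2}\setminus\Gamma_\theta$. Yet its nontangential maximal function is not in $L^s(\partial D)$. Indeed, otherwise $u\in L^{sd/(d-1)}(D)$, and the inequalities of Caccioppoli and H\"older would give $\int_{B_t}|\nabla u|^2\lesssim t^{2\gamma}$. So the exponent $\frac{2(d-1)}{d-3}$ in \cite{S06} cannot be increased for the class of all symmetric second-order systems.
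\end{remark}

\section{Appendix}

We first state the three real-variable results used above.

\begin{lemma}[{\cite[Theorem 3.1]{AM}; see also \cite{S05}}]\label{AM}
Let $0\le F\in L^1(\R^d)$ and $G\ge0$. Suppose that on each ball $B$ we have $F\le G_B+H_B$, where $G_B,H_B\ge0$ satisfy
\[
\fint_BG_B\le\inf_BG,\qquad\sup_BH_B\le C\big(\inf_B\M F+\inf_BG\big).
\]
Then $\|F\|_{L^s_w}\lesssim\|G\|_{L^s_w}$ for all $1\le s<\infty$ and $w\in A_\infty$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.2]{Le}}]\label{Le}
Let $S$ be linear. Suppose that $S$ and
\[
f\mapsto\sup_{Q\ni x}\|S(f1_{(3Q)^c})\|_{L^\infty(Q)}
\]
are of weak type $(s_0,s_0)$. Then, for compactly supported $f\in L^{s_0}$, $|Sf|$ is dominated by a sparse sum of $L^{s_0}$ averages of $f$. In particular, $S$ is bounded on $L^s_w$ for $s>s_0$ and $w\in A_{s/s_0}$.
\end{lemma}

\begin{lemma}[Rubio de Francia; {\cite[Theorem 3.9]{CMP}}]\label{RdF}
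Let $1<p<\infty$ and $g_1,g_2\ge0$. Suppose $\|g_1\|_{L^p_w}\lesssim\|g_2\|_{L^p_w}$ for all $w\in A_p$, with a constant controlled by $[w]_{A_p}$. Then $\|g_1\|_{L^q_\omega}\lesssim\|g_2\|_{L^q_\omega}$ for all $1<q<\infty$ and $\omega\in A_q$.
\end{lemma}

The last lemma says that, for uniformly compact operators, a bound on the spectral radius gives a uniform bound on the powers.

\begin{lemma}\label{pow}
Let $X\subset Y$ be a compact embedding of Hilbert spaces. Let $S_i$ be linear operators on Hilbert spaces $H_i$, and let $J_i:H_i\to X$ be linear maps. Suppose that, with $C$ independent of $i$,
\[
\|J_iu\|_X\le C\|u\|,\qquad\|S_iu\|^2\le C\|u\|\,\|J_iu\|_Y .
\]
If every $S_i$ has spectral radius at most $R>0$, then $\sup_{i,j}R_1^{-j}\|S_i^j\|<\infty$ for each $R_1>R$.
\end{lemma}

\begin{proof}
Complexify the spaces and drop the index $i$. All constants below are independent of it. For each $\epsilon>0$, the inequality $\|\cdot\|_Y\le\epsilon\|\cdot\|_X$ holds on a closed subspace of $X$ of finite codimension. Hence $S=S'+S''$, where $\|S'\|\le R/2$, $\|S''\|\le C$, and $S''$ has rank at most some $n_0$.

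For $|z|>R$ write
\[
z-S=(z-S')(1-G(z)),\qquad G(z)=(z-S')^{-1}S'' .
\]
The operator $G(z)$ has rank at most $n_0$ and norm at most some $C_1$. The determinant $\Delta(z)=\det(1-G(z))$ is holomorphic and has no zeros in $\{|z|>R\}\cup\{\infty\}$. It satisfies $\Delta(\infty)=1$ and $|\Delta|\le(1+C_1)^{n_0}$. Harnack's inequality for the nonnegative harmonic function $n_0\log(1+C_1)-\log|\Delta|$ gives $|\Delta|\ge c>0$ on $|z|=R_1$.

The operator $G(z)$ is reduced by a subspace of dimension at most $2n_0$ and vanishes on its orthogonal complement. Cramer's rule therefore bounds $(1-G(z))^{-1}$, and hence $(z-S)^{-1}$, uniformly on $|z|=R_1$. Cauchy's formula for $S^j$ completes the proof.
\end{proof}

\end{document}
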